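# Residence Times of Sand Grains in the Boundary Driven Abelian Sandpile in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants and for all $t$, the probability $S(t)$ that a grain stays at least a time $t$ in a $d$-dimensional abelian sandpile of side $L$, driven at one site on a face of codimension $k$. It decays as $t^{-k/(d+k)}$ up to $t=L^{d+k}$. For $d\le2$ an exponential decay follows. For $d\ge3$ grains get trapped in the corners, and a second power law, with exponent $2(d-1)/(d-2)$, lasts up to $t=L^{2d+k-2}$. The proof holds for every toppling order and uses no diffusion approximation. In one dimension we also find the decay coefficient $K_L$ with an error $O(L^{-2})$.

## I. Introduction

A slowly driven sandpile reaches a critical state without any tuning [1]. Most of what is known about this state concerns avalanches. Tracer experiments on ricepiles [2] raised a different question, that of the time $T$ which a given grain spends in the pile.

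Pradhan and Nagar [3] considered the BTW chain of $L$ sites driven at one end. They argued for the scaling form $L^{-3}f(T/L^2)$, with a $T^{-3/2}$ law followed by a decay $\exp(-K_LT/L^2)$, and evaluated $K_L$ numerically for $L\le150$. The closest later work is that of Dhar and Pradhan [4]. By a coarse-graining argument they replaced the grain, in any dimension, by a diffusing particle whose jump rate is proportional to the mean toppling rate. This gave them $K_\infty=3.6705$ for the chain and an exponential law for uniform driving. They later contrasted critical height models, described as having no power law tail, with ricepiles, where buried grains produce one [5].

In this paper we prove matching upper and lower bounds on the survival probability in the lattice model itself, in every dimension and at all times. The survival exponent $1/2$ of the chain holds for corner driving in all dimensions. The picture of one power law followed by an exponential, however, is correct only for $d\le2$. For $d\ge3$ there is a second power law, over a range of times that spans a factor $L^{d-2}$, although no grain is ever buried. For the chain we prove the value of $K_\infty$ proposed in [4] and find its first finite size correction.

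## II. Model

Let $\Lambda=\{1,\dots,L\}^d$, $N=L+1$ and $q=2d$. A site $x$ holds $z(x)$ grains and is unstable if $z(x)>z_c$, where $z_c\ge q-1$ is a fixed integer. When it topples, $q$ of its grains are chosen uniformly at random and sent, in random order, one to each neighbour. Grains sent outside $\Lambda$ are lost.

Whenever the pile is stable, a grain is added at a fixed site $o$ with
$$o_1=\dots=o_k=1,\qquad N/4\le o_i\le 3N/4\quad(i>k),$$
where $1\le k\le d$. The case $k=d$ is corner driving, and $d=1$ is the model of [3].

A *step* is either an addition or the simultaneous toppling of a nonempty set of unstable sites. The set is chosen by any fixed rule depending only on the heights, such as the parallel update of [4]. An *avalanche* is an addition together with the topplings, if any, that follow it. A *steady state* is any distribution on stable configurations that is invariant under one avalanche.

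We start from a steady state and mark the first grain added. Its residence time $T$ is the number of avalanches at the end of which it is in the pile, and $S(t)=\mathrm{Prob}(T\ge t)$.

Write $|x|$ for the maximum norm. Let $\Delta f(x)=qf(x)-\sum_{y\sim x}f(y)$, with $f=0$ outside $\Lambda$, and let $G=\Delta^{-1}$. The mean toppling rate is $n(x)=G(o,x)$ [6]. After $m$ steps, let $z_m$ be the heights, $t_m$ the number of additions, $u_m(x)$ the number of topplings at $x$, and $X_m$ the position of the marked grain. Conservation of sand gives
$$u_m=t_m\,n+G(z_0-z_m).\tag{1}$$

We need three elementary facts.

**(a)** *A site topples at most once per avalanche*, as is well known for boundary avalanches [7]. Indeed, before the first repeated toppling, a site that has toppled has lost $q$ grains and gained at most $q$. This includes $o$, which has at most $q-1$ neighbours in $\Lambda$. Such a site is therefore stable. In particular $z_m\le H:=z_c+q$.

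**(b)** *The maximum of $u_m$ over $|x-o|\ge\rho$ is attained at $|x-o|=\rho$.* Let $U$ be the maximum at distance $\rho$. The first site farther out to topple $U+1$ times would, just before doing so, have gained no more grains than it had lost. It would then be stable, a contradiction. This is a case of the least action principle [8].

**(c)** *After any stopping time, the successive positions of the marked grain form a simple random walk killed outside $\Lambda$* (see [4]). When its site $x$ topples, the grain goes to each neighbour with probability $1/z_m(x)$, and by (1) every site topples infinitely often. The mean number of visits to $y$ from $x$ is $qG(x,y)$. The jump times are correlated with the path, and we never assume otherwise.

## III. Analytical Results

Positive constants $c,C$ depend only on $d$ and $z_c$, and $f\asymp g$ means $cg\le f\le Cg$. Put $\tau=L^{d+k}$ and
$$(\tau_*,\beta)=\begin{cases}(\tau,\ 0),&d\le2,\\[2pt] \left(\tau L^{d-2},\ \dfrac{2(d-1)}{d-2}\right),&d\ge3.\end{cases}$$

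**Theorem 1.** *For all $L\ge L_0(d,z_c)$, every toppling rule and every steady state,*
$$S(t)\asymp t^{-k/(d+k)}\qquad(1\le t\le\tau),\tag{2}$$
$$cL^{-k}\Big(\frac\tau t\Big)^{\beta}e^{-Ct/\tau_*}\le S(t)\le CL^{-k}\Big(\frac\tau t\Big)^{\beta}e^{-ct/\tau_*}\qquad(t\ge\tau).\tag{3}$$

The exponent $\beta$ has a simple origin. The grain comes within distance $\rho$ of a far corner with probability of order $L^{-k}(\rho/L)^{2d-2}$. Topplings there are so rare that it stays for a time $\tau(L/\rho)^{d-2}$. For $k=d\ge2$ the cutoff is $L^{3d-2}$. Durfee et al. [9] found the same scale, up to logarithms, for the longest transient of the pile, also from the small value of $n$ at the opposite corner.

We take $d\ge2$ in parts A–D and give the changes for $d=1$ in part E.

### A. The Green function

Define
$$\delta_i(x)=\min(x_i,N-x_i),\qquad \delta=\min_i\delta_i,\qquad \phi=\prod_i\delta_i,\qquad p_x(s)=\prod_i\min\Big(1,\frac{\delta_i(x)}s\Big).$$
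Let $r=r(x)=1+|x-o|$, and let $a_1\le\dots\le a_d$ be the numbers $\min(\delta_i(x),r)$ in increasing order. Since $o_1=1$, we have $a_1=\delta\le r\le L$.

We use these standard facts about simple random walk [10].

- **(R1)** If $f$ is harmonic and $|f|\le M$ on a cube of radius $s$, its differences of order $j$ are at most $C_jMs^{-j}$ on the concentric cube of half the radius.
- **(R2)** A nonnegative subharmonic function on a cube is, at the centre, at most $C$ times its average.
- **(R3)** Let $s=1+|x-y|$. The Green function of $\mathbb Z^d$ is at most $Cs^{2-d}$ for $d\ge3$. That of a half plane is at most $C\ln(2+\delta/s)$, where $\delta$ is the distance of $x$ from the boundary.
- **(R4)** A walk started in a cube of radius $\rho$ stays in the concentric cube of radius $2\rho$ for $j$ jumps with probability at least $c_1e^{-C_1j/\rho^2}$, where $0<c_1\le1$.
- **(R5)** Let $|a-b|<s\le L$ with $s\ge1$. At times in $[s^2,2s^2]$, the continuous time Dirichlet heat kernel on $\{1,\dots,L\}$ between $a$ and $b$ is at least $cs^{-1}\min(1,\delta(a)/s)\min(1,\delta(b)/s)$. This is the gambler's ruin estimate combined with the local limit theorem.

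**Lemma 1.** *Let $1\le s\le N$. Suppose $\Delta f=0$ and $|f|\le M$ at the sites of $\Lambda$ within distance $s$ of $x$. Then, for neighbours $x'\in\Lambda$ of $x$,*
$$|f(x)|\le CMp_x(s),\qquad\left|\frac{f(x')}{\phi(x')}-\frac{f(x)}{\phi(x)}\right|\le\frac{CMp_x(s)}{s\,\phi(x)}.$$

*Proof.* This is trivial for bounded $s$. Otherwise assume by symmetry that all $x_i\le N/2$, and let $I=\{i:x_i\le s/4\}$. Odd reflection in the faces makes $f$ harmonic and bounded by $M$ on the full cube of radius $s$.

Since $f$ vanishes on the coordinate hyperplanes, $f(x)/\prod_{i\in I}x_i$ is an average of the mixed difference $(\prod_{i\in I}\nabla_i)f(y)$. The average is over $0\le y_i<x_i$ for $i\in I$, with $y_i=x_i$ otherwise. By (R1) it is at most $CMs^{-|I|}$ in size, and it changes by at most $CMs^{-|I|-1}$ from $x$ to $x'$. The remaining factors of $\phi$ change by a relative amount $O(1/s)$. Finally $p_x(s)\asymp\prod_{i\in I}(x_i/s)$. ∎

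For $s=1+|x-y|$ put $\bar G(x,y)=s^{2-d}p_x(s)p_y(s)\ln(2+\delta(x)/s)$. Then
$$cs^{2-d}p_x(s)p_y(s)\le G(x,y)\le C\bar G(x,y),\tag{4}$$
$$\left|\frac{G(x',y)}{\phi(x')}-\frac{G(x,y)}{\phi(x)}\right|\le\frac{C\bar G(x,y)}{s\,\phi(x)}.\tag{5}$$
For bounded $s$ the upper bounds follow directly from (R3). For large $s$, start from (R3) and apply Lemma 1 with radius $s/4$, first in $y$ and then in $x$. For the lower bound, write $G$ as the time integral of a product of one dimensional heat kernels and use (R5).

Taking $y=o$ gives
$$n(x)\asymp r^{2-d-k}p_x(r)=r^{2-2d-k}a_1\cdots a_d.\tag{6}$$
Thus $n$ is comparable at neighbouring sites. By (5), between neighbours $n/\phi$ changes by a relative amount $O(1/r)$, and $n$ by a relative amount $O(1/a_1)$.

Summing (4) over dyadic shells gives
$$\sum_{|y-x|\le2\rho}G(x,y)\le C\rho^2\qquad\text{if }\delta(x)\le10\rho.\tag{7}$$
If $d\ge3$ and all $\delta_i(x)\le10\rho$, then $p_x(s)\le C(\rho/s)^3$. In that case (7) holds with the sum taken over all of $\Lambda$.

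### B. Upper bound at short times

We localize the counting argument which gives $\langle T\rangle$ in [3]. Let $B$ be the set of sites within distance $\rho$ of $o$. By Lemma 1, the grain ever visits $\Lambda\setminus B$ with probability at most $C\rho^{-k}$.

Sum, over $1\le j\le t$, the probability that the grain is in $B$ after avalanche $j$. By stationarity this sum is the mean number of the first $t$ added grains that lie in $B$ after avalanche $t$, so it is at most $z_c|B|$. Each term is at least the probability that $T\ge t$ and the grain never visits $\Lambda\setminus B$. Hence
$$S(t)\le C\rho^{-k}+C\rho^d/t.$$
The choice $\rho=t^{1/(d+k)}$ gives the upper bound in (2).

### C. Lower bounds

A grain can jump many times in one avalanche. The next lemma shows that few topplings nevertheless allow it to stay in place. Let $Q_\rho$ denote cubes of integer radius $\rho$ with a common centre.

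**Lemma 2.** *Let $\rho\ge\rho_0(d,z_c)$ and $Q_{4\rho}\subset\Lambda\setminus\{o\}$. Suppose no site of $Q_{4\rho}$ topples more than $U$ times in the first $t$ avalanches. Given that the grain ever visits $Q_\rho$, the probability that $T\ge t$ is at least $ce^{-CU/\rho^2}$.*

*Proof.* Fix $z_0$. Let $V=\lfloor\epsilon\rho^2\rfloor$, with a small constant $\epsilon$ chosen below. Divide the $t$ avalanches into consecutive blocks. A block ends with the first avalanche by which some site of $Q_{3\rho}$ has toppled $V$ times within that block. By (a), no site of $Q_{3\rho}$ topples more than $V$ times in a block.

We first bound the number $\nu$ of blocks. Let $w$ count the topplings in a completed block, and let $w(x)=V$ with $x\in Q_{3\rho}$. On $Q_{4\rho}$ we have $\Delta w\le z_c$, so $w(y)+(z_c/q)\|y-x\|_2^2$ is subharmonic. Apply (R2) on a cube about $x$ whose radius is a small multiple of $\sqrt V$. This gives $\sum_{Q_{4\rho}}w\ge cV^{1+d/2}$. The total over all blocks is at most $C\rho^dU$, so
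$$\nu\le1+C_\epsilon U/\rho^2.$$

Now let $w_m=u_m-u_{m_0}$, where $z_{m_0}$ is the stable configuration at the start of the current block. Suppose the site $X_m=x\in Q_{2\rho}$ topples in the next step. Conditionally on the past,
$$\mathbb E\big[w_{m+1}(X_{m+1})-w_m(X_m)\big]=1-\frac{\Delta w_{m+1}(x)}{z_m(x)}=\frac{z_m(x)-z_{m_0}(x)+z_{m+1}(x)}{z_m(x)}\ge\frac1{z_m(x)},$$
because $z_m(x)>z_c\ge z_{m_0}(x)$. The right side is $1/q$ times the probability of a jump. If $x$ does not topple, $w_m(X_m)$ does not change.

Since $0\le w_m\le V$ on $Q_{3\rho}$, optional stopping applies. From any stopping time, the mean number of further jumps in the block, up to the exit from $Q_{2\rho}$, is at most $qV$. By repeated use of Markov's inequality, there are at least $2qVl$ such jumps with probability at most $2^{-l}$.

Let $J$ count the jumps after the first visit to $Q_\rho$, up to the exit from $Q_{2\rho}$ or the end of avalanche $t$. Each block contributes a factor at most $2$ to $\mathbb E(4/3)^{J/(2qV)}$. Hence
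$$\mathrm{Prob}(J\ge j)\le2^\nu(3/4)^{j/(2qV)}\le2^\nu e^{-(C_1+1)j/\rho^2},$$
where the last inequality fixes $\epsilon$.

If the path stays in $Q_{2\rho}$ for $j$ jumps and $J<j$, then $T\ge t$. By (R4) this has probability at least
$$e^{-C_1j/\rho^2}\big(c_1-2^\nu e^{-j/\rho^2}\big).$$
Take $j=\lceil\rho^2\ln(2^{\nu+1}/c_1)\rceil$. ∎

We use two families of cubes, with $\rho_0\le\rho\le N/20$. For both, the strong Markov property and (7) show that the grain visits $Q_\rho$ with probability at least
$$\frac{\sum_{y\in Q_\rho}n(y)}{\max_{x\in Q_\rho}\sum_{y\in Q_\rho}G(x,y)}\ge c\rho^{d-2}\min_{Q_\rho}n.\tag{8}$$

*Cubes near the source.* Let the centre have coordinates $5\rho+1$ for $i\le k$ and $o_i$ for $i>k$. Then $n\asymp\rho^{2-d-k}$ on $Q_{4\rho}$.

Let $U$ be the maximum of $u$ over $|x-o|\ge\rho$ after $t$ avalanches. By (b) it is attained at some $x$ with $|x-o|=\rho$. Solve $\Delta u=t\mathbf 1_o+z_0-z$ on the sites within distance $(R+1)\rho$ of $o$. By Lemma 1, a walk from $x$ reaches the rest of $\Lambda$ with probability at most $C/R$. Therefore
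$$U\le t\,n(x)+CR^2\rho^2+(C/R)U.$$
A large constant $R$ gives $U\le C(t\rho^{2-d-k}+\rho^2)$. Lemma 2 and (8) yield
$$S(t)\ge c\rho^{-k}\exp(-Ct/\rho^{d+k}).$$
Taking $\rho\asymp t^{1/(d+k)}$ completes (2). Taking $\rho\asymp L$ gives the lower bound in (3) for $d\le2$.

*Cubes near a far corner, $d\ge3$.* Let all coordinates of the centre be $N-5\rho$. On $Q_{4\rho}$ we have $n\asymp\rho^2(\rho/L)^{d-2}/\tau$. Also $u\le tn+C\rho^2$ there, by (1) and the remark after (7). Hence
$$S(t)\ge cL^{-k}(\rho/L)^{2d-2}\exp\!\big[-C(t/\tau)(\rho/L)^{d-2}\big].$$
Take $\rho\asymp L(\tau/t)^{1/(d-2)}$ for $\tau\le t\le\tau_*$, and $\rho=\rho_0$ for $t\ge\tau_*$. This proves the lower bound in (3).

### D. Upper bound at long times

The toppling count at a site can lag far behind $t_mn$. We therefore measure time by a clock which advances only when the grain's own site topples. Define
$$\kappa=r^{d+k}\prod_{i\ge3}\frac r{a_i},\qquad D=\frac{\sqrt{a_1a_2}+Lp_x(r)}{n},\qquad v=a_1^{-3/2}a_2^{-1/2}.$$
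The function $\kappa$ is the local time scale. By (6),
$$\kappa\asymp\frac{a_1a_2}{n},\qquad\kappa\le\tau_*,\qquad\frac1n\le\frac D{a_1},\qquad D\le\frac{C(\kappa+\tau)}{\sqrt{a_1a_2}}.\tag{9}$$
Since $p_x(r)\le a_1/r$, we also have
$$\sum_x\frac{nD}{a_1}\le\sum_x\Big(\sqrt{L/\delta}+L/r\Big)\le CL^d.\tag{10}$$

**Lemma 3.** *We have $Gv\le C$. Moreover, if $0\le h\le H$ and $b=Gh/n$, then, with $x'$ ranging over the neighbours of $x$ in $\Lambda$,*
$$|b(x')-b(x)|\le CD(x),\qquad\sum_{x'}\big(b(x')-b(x)\big)\le CD(x)/a_1(x).$$

*Proof.* Split $\sum_y\bar G(x,y)v(y)$ into dyadic shells of radius $s$ about $x$. On shells with $s\le\delta(x)/2$ we have $v\le4/\delta(x)^2$, and together they contribute $O(1)$.

On the other shells the logarithm is bounded, and $p_y(s)v(y)\le s^{-1}(a_1a_2)^{-1/2}$. The sum of $(a_1a_2)^{-1/2}$ over a cube of radius $s$ is $O(s^{d-1})$. To see this, use $\min(\delta_i,r)\ge\min(\delta_i,1+|y_i-o_i|)$ and sum one coordinate at a time. Such a shell thus contributes at most $Cp_x(s)\le C\delta(x)/s$. This proves $Gv\le C$.

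Next write $G/n=(G/\phi)/(n/\phi)$. By (4)–(6),
$$|b(x')-b(x)|\le\frac C{n(x)}\sum_{s\ \mathrm{dyadic}}p_x(s)\Big(s+\frac{s^2}r\Big)\ln\Big(2+\frac{a_1}s\Big),$$
where $s\le2L$. For $s\le r$ we have $p_x(s)\le\min(1,a_1/s)\min(1,a_2/s)$. These terms sum to at most $Ca_1\ln(2a_2/a_1)\le C\sqrt{a_1a_2}$. For $s>r$ we have $p_x(s)\le p_x(r)r/s$, and these terms sum to at most $CLp_x(r)$. This gives the first bound on $b$, and also the second at $x=o$, where $a_1=1$.

For $x\ne o$, the equations $\Delta(nb)=h$ and $\Delta n=0$ give
$$\sum_{x'}n(x')\big(b(x')-b(x)\big)=-h(x)\le0.$$
Divide by $n(x)$ and use $|n(x')/n(x)-1|\le C/a_1$. ∎

**Lemma 4.** *Let $d\ge3$, $A_\lambda=\{x:\kappa(x)>\lambda\}$ and $\lambda\ge\lambda_0:=100^d\tau$. The grain visits $A_\lambda$ with probability at most $CL^{-k}(\tau/\lambda)^\beta$.*

*Proof.* We first show that, for every $\lambda>0$,
$$|A_\lambda|\le CL^d(\tau/\lambda)^{d/(d-2)}.\tag{11}$$
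The region $\{0<\xi_1\le\dots\le\xi_d:\ \xi_3\cdots\xi_d\le1\}$ has finite volume. This is clear for $d=3$. For $d\ge4$, its section at $\xi_3=\xi\le1$ has volume at most $C\xi^2\cdot\xi^{-1}(1+|\ln\xi|)^{d-4}$. By scaling, replacing the bound $1$ by $Z$ multiplies the volume by $Z^{d/(d-2)}$.

Consider the sites of $A_\lambda$ with $R/2<r\le R$. At each of them, the product of the $d-2$ largest numbers $\min(\delta_i,R)$ is at most $Z=CR^{2d+k-2}/\lambda$. For any $a>0$, at most $2a$ of the possible values of $x_i$ have $\min(\delta_i,R)\le a$. Comparison with the volume above bounds the number of these sites by $CZ^{d/(d-2)}$. Summing over dyadic $R\le2L$ gives (11).

Now let $\lambda\ge\lambda_0$, $x\in A_\lambda$ and $a=a_3(x)$. Since $(r/a)^{d-2}\ge\lambda/\tau$, we have $a\le r/100$. Let $B_x$ be the set of sites of $\Lambda$ within distance $a$ of $x$. On $B_x$, the function $r$ stays comparable to $r(x)$, each of $a_3,\dots,a_d$ at most doubles, and $a_1,a_2\le2a$. Thus $\kappa>c\lambda$ and $n\le Ca^2/\lambda$ on $B_x$. Choose $y_*\in B_x$ with all $\delta_i(y_*)\ge a$.

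Let $f(y)$ be the probability that a walk from $y$ comes within distance $3a$ of $x$. At $|y-x|=5a$, Lemma 1 and (4) give
$$f(y)\le Cp_y(a)\le Ca^{d-2}G(y,y_*).$$
The maximum principle extends the bound $f\le Ca^{d-2}G(\cdot,y_*)$ to all $|y-x|\ge5a$. Hence $f(o)\le Ca^d/\lambda\le C|B_x|/\lambda$.

By the Vitali covering lemma, there are disjoint sets $B_x$ whose threefold enlargements cover $A_\lambda$. They all lie in $A_{c\lambda}$, so the required probability is at most $C|A_{c\lambda}|/\lambda$. Now use (11) and $\beta=1+d/(d-2)$. ∎

*The clock.* Define
$$\Theta_m(x)=t_m+\frac{G(H-z_m)(x)}{n(x)}=\frac{u_m(x)+G(H-z_0)(x)}{n(x)}.$$
The two forms agree by (1). The first shows that $\Theta_m\ge t_m$ and that Lemma 3 controls its spatial differences. The second shows that $\Theta_m(x)$ changes only when $x$ topples, and then by $1/n(x)$.

Let $Y_m=\Theta_m(X_m)$. If the grain leaves the pile from $x$ at step $m+1$, set $Y_{m+1}=\Theta_{m+1}(x)$ and keep $Y$ fixed afterwards. The final value of $Y$ exceeds $T$. Its initial value is at most $CL$, since $G1(o)\le L/2$ and $n(o)\ge1/q$.

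The process $Y$ changes only when the grain's site $x$ topples. By Lemma 3 and (9), its increment $\xi$ then satisfies, conditionally on the past,
$$|\xi|\le CD(x),\qquad\mathbb E\,\xi\le CD(x)/a_1(x).\tag{12}$$
Each toppling moves the grain with probability at least $q/H$. So a grain at $x$ experiences, on average, at most $HG(x,y)$ further topplings at $y$. Optional stopping, (10) and Markov's inequality now give
$$\mathrm{Prob}(Y\text{ reaches }\tau)\le CL^d/\tau=CL^{-k}.\tag{13}$$

Let $\lambda\ge\tau$. Outside $A_\lambda=\{\kappa>\lambda\}$, (9) and (12) give
$$|\xi|\le C\lambda,\qquad\mathbb E\,\xi\le C\lambda v,\qquad\mathbb E\,\xi^2\le C\lambda^2v.\tag{14}$$
Hence $\mathbb E\,e^{\eta\xi/\lambda}\le e^{C_2\eta v}$ for $0<\eta\le1$.

Let $\sigma$ be a stopping time. Let $\sigma'\ge\sigma$ be the first time at which the grain is in $A_\lambda$ or has left the pile. Let $W$ be the sum of $v$ over the topplings that the grain experiences after $\sigma$. Then $\exp[\eta(Y-Y_\sigma)/\lambda-C_2\eta W]$ is a supermartingale up to $\sigma'$.

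The increments of $W$ are at most $1$, and its expected future increase is always at most $H\max Gv\le C$. Iterating Markov's inequality, as in Khasminskii's lemma [11], gives $\mathbb E\,e^{C_2\eta W}\le2$ for a small constant $\eta$. The Cauchy–Schwarz inequality then gives $\mathbb E\,e^{\eta(Y_{\sigma'}-Y_\sigma)/(2\lambda)}\le2$. So, conditionally on the past at $\sigma$,
$$\mathrm{Prob}(Y_{\sigma'}-Y_\sigma\ge y)\le2e^{-cy/\lambda}.\tag{15}$$

*Summing over time scales.* Let $\lambda_j=2^j100^d\tau$, and let $j_*$ be the least $j\ge0$ with $\lambda_j\ge\tau_*$. Then $\lambda_{j_*}\asymp\tau_*$ and $A_{\lambda_{j_*}}$ is empty. For $d\le2$ we have $j_*=0$.

Let $\sigma_j$ be the first time at which the grain is in $A_{\lambda_j}$ or has left the pile. Let $\sigma_{-1}$ be the earlier of $\sigma_0$ and the first time at which $Y\ge\tau$. By (14), $Y_{\sigma_{-1}}\le C\tau$. With $Z_j=Y_{\sigma_j}-Y_{\sigma_{j-1}}$ we therefore have
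$$T\le C\tau+\sum_{j=0}^{j_*}Z_j.$$
The variable $Z_j$ vanishes unless the grain is still in the pile at $\sigma_{j-1}$. Lemma 4, (13) and (15) thus give, for $y>0$,
$$\mathrm{Prob}(Z_j\ge y)\le CL^{-k}2^{-\beta j}e^{-cy/\lambda_j}.$$

For bounded $t/\tau$, the upper bound in (3) follows from (2). Otherwise let $i$ be the largest index $i\le j_*$ with $\lambda_i\le t$. If $T\ge t$, then $Z_j\ge c2^{-|j-i|/2}t$ for some $j$. Hence
$$S(t)\le CL^{-k}\Big[\sum_{j\le i}2^{-\beta j}\exp\big(-c2^{(i-j)/2}t/\lambda_i\big)+\sum_{i<j\le j_*}2^{-\beta j}\Big].$$
If $i<j_*$, then $t\asymp\lambda_i$ and $t\le C\tau_*$, and the bracket is at most $C2^{-\beta i}\le C(\tau/t)^\beta$. If $i=j_*$, it is at most $C(\tau/\tau_*)^\beta e^{-ct/\tau_*}$. After reducing $c$, both cases give the upper bound in (3).

### E. The chain, and the moments

For $d=1$ we have $G(x,y)=x(N-y)/N$ for $x\le y$. This gives (6) and (7) directly, so parts B and C are unchanged.

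In part D put $a_2=L$ and $\kappa=\tau$. Then $Gv\le\sum_y\delta(y)v(y)\le C$. The explicit Green function also gives $|b(x')-b(x)|\le HN/2$ and $|n(x')-n(x)|=1/N$. Consequently (12) is replaced by $|\xi|\le CL$, together with $\mathbb E\,\xi\le C/n(x)$ for $x\ne o$. These imply (13) and (14), and the rest of the argument applies. This completes the proof of Theorem 1. ∎

Summing (2) and (3) against $t^{\gamma-1}$ gives the moments. For fixed $\gamma>k/(d+k)$, with constants now depending on $\gamma$,
$$\langle T^\gamma\rangle\asymp L^{(d+k)\gamma-k}\times\begin{cases}1,&d\le2\text{ or }\gamma<\beta,\\ \ln L,&d\ge3,\ \gamma=\beta,\\ L^{(d-2)(\gamma-\beta)},&d\ge3,\ \gamma>\beta.\end{cases}$$
In particular $\langle T\rangle\asymp L^d$, in agreement with the mass of the pile. For $d\ge3$ no single time scale describes all the moments.

## IV. Transition Matrix Results

We now take $d=1$ and $z_c=1$. The steady state is a cycle of $N$ avalanches. Following [3], let $\lambda_{\max}$ be the largest eigenvalue of the transition matrix of the marked grain over one cycle, and put $K_L=-(L^2/N)\ln\lambda_{\max}$.

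**Theorem 2.** *Let $K=j_{1,1}^2/4$, where $j_{1,1}$ is the first positive zero of the Bessel function $J_1$. Then*
$$K_L=K\Big(1-\frac2L\Big)+O(L^{-2}).$$

*Proof.* Start the cycle with all heights equal to $1$, and number its avalanches $s=0,\dots,L$. In avalanche $s$ the sites $1,\dots,L-s$ topple in order. Describe a grain at site $i$, about to move in avalanche $s$, by the pair $(a,s)$ with $a=N-i-s$.

A jump to the right takes it to $(a-1,s)$, and a jump to the left takes it to $(a,s+1)$. It leaves the pile when $a+s=N$, or at $(0,0)$. If it reaches $(0,b)$ with $b\ge1$, it waits and begins the next cycle at $(b,0)$. The matrix element $\mathcal T(a,b)$, for $1\le a,b\le L$, is therefore the probability that this directed walk goes from $(a,0)$ to $(0,b)$.

For a real parameter $\mu$ define
$$F(a,s)=-\frac1{2\pi i}\oint_{|\zeta|=N}e^{\mu\zeta/N}\Big(1+\frac1\zeta\Big)^{-a}\Big(1-\frac1\zeta\Big)^{s}d\zeta.$$
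Clearly $2F(a,s)=F(a-1,s)+F(a,s+1)$ and $F(0,0)=0$. The shift $\zeta\to\zeta-1$ gives $F(a,0)=e^{-\mu/N}F(0,a)$. With $\psi(b)=F(0,b)$, optional stopping gives
$$e^{-\mu/N}\psi(a)=(\mathcal T\psi)(a)+\mathbb E_{(a,0)}\big[F\text{ at exit};\ \text{exit at the left end}\big].\tag{16}$$

Put $\zeta=N\omega$ and $y=(a+s)/N\in(0,1]$. Uniformly for $|\omega|=1$ and bounded $\mu$, the integrand equals
$$e^{\mu\omega-y/\omega}\Big[1+\frac{a-s}{2N^2\omega^2}+O(y/N^2)\Big].$$
Let
$$\Phi(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,(j+1)!}=\frac{J_1(2\sqrt x)}{\sqrt x}.$$
The residues at $0$ of $e^{\mu\omega-y/\omega}$ and $\omega^{-2}e^{\mu\omega-y/\omega}$ are $-y\Phi(\mu y)$ and $\mu\Phi(\mu y)$. Both are multiples of the same function, so
$$\frac{F(a,s)}{a+s}=\Phi(\mu y)\big(1+O(N^{-1})\big)+O(N^{-2}).\tag{17}$$

The function $\Phi$ is positive on $[0,K)$ and has a simple zero at $K$. Take $\mu_\pm=K\pm R/N^2$, with $R$ a large constant and then $N$ large. By (17), $\psi$ is positive on $\{1,\dots,L\}$ for both choices. On the line $a+s=N$, the function $F$ is positive for $\mu_-$ and negative for $\mu_+$.

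Thus (16) gives $\mathcal T\psi\le e^{-\mu_-/N}\psi$ in the first case and $\mathcal T\psi\ge e^{-\mu_+/N}\psi$ in the second. Since $\mathcal T$ has nonnegative entries,
$$e^{-\mu_+/N}\le\lambda_{\max}\le e^{-\mu_-/N}.$$
Hence $K_L=(L/N)^2\big(K+O(N^{-2})\big)$, which proves the theorem. ∎

## V. Summary

For a sandpile driven at a boundary site on a face of codimension $k$, the survival probability of a grain decays as $t^{-k/(d+k)}$ up to $t=L^{d+k}$. For $d\le2$ it then decays exponentially on the same scale. For $d\ge3$ it crosses over to $t^{-2(d-1)/(d-2)}$, and the exponential decay begins only at $L^{2d+k-2}$. In a three dimensional cube driven at a corner, for example, the exponent is $1/2$ up to $L^6$ and $4$ from $L^6$ to $L^7$. These bounds fix the exponents and time scales, but not the amplitudes. For the chain, the decay coefficient is $K_L=(j_{1,1}^2/4)(1-2/L)+O(L^{-2})$.
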